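\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\slfr}{\mathfrak{sl}}
\newcommand{\glfr}{\mathfrak{gl}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Strange duality at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
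Strange duality relates the conformal blocks of $\slfr(r)$ at level $l$ to those of $\glfr(l)$ at level $r$, and is known for positive integers $l$. We extend it to complex $l$, using Weyl modules and, when $l$ is not an integer, Deligne's category. For $l\notin\ZZ_{\geq0}$ the duality map is injective on all smooth pointed curves if and only if $l\notin\{-1,\ldots,-r\}$. With a Lie superalgebra on the dual side, every integer level is covered. For integers $l\leq-r-2$, genus at least two and trivial weight, we also determine the image. It is a space of meromorphic functions on the moduli stack of vector bundles of rank $-l$.
\end{abstract}

\maketitle

\section{Introduction}

Strange duality exchanges the rank and the level of conformal blocks. It was proved on the projective line by Nakanishi and Tsuchiya \cite{NT}, for generalized theta functions by Belkale \cite{Be1}, \cite{Be2} and by Marian and Oprea \cite{MO}, and for parabolic bundles by Oudompheng \cite{O}. Pauly \cite{P} derived the higher genus results from one statement: for integers $r,l\geq2$ and every smooth pointed curve $C$, the map
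\begin{equation}\label{pauly}
\cV_{\vec\mu,l}(C,r)\lra\cV_{\vec\lambda,1}(C,rl)\otimes\cV^\dagger_{{}^t\vec\mu,r}(C,l)
\end{equation}
given by the embedding $\widehat{\slfr(r)}\times\widehat{\slfr(l)}\subset\widehat{\slfr(rl)}$ is injective when $\sum\lambda_s\equiv0 \bmod rl$. Other classical Lie algebras have been studied at positive integer level \cite{A}, \cite{M}, \cite{MW}. At negative levels and for superalgebras, Linshaw and Song \cite{LS} obtained level-rank dualities between vertex algebras. We know of no duality theorem for the conformal blocks of these algebras on curves of positive genus. In this paper we remove the hypothesis that the level $l$ is a positive integer.

\bigskip

Fix an integer $r\geq2$. For $l\in\CC$ we put $\glfr(l)=N\otimes N^*$, with invariant form $-\tr_N$, where $N$ is an object of dimension $-l$ in a symmetric tensor category. The \emph{standard choice} of $N$ is
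\begin{itemize}
\item the odd vector space $\CC^{0|l}$, if $l\in\ZZ_{>0}$;
\item the vector space $\CC^{-l}$, if $l\in\ZZ_{<0}$;
\item the generator of Deligne's category $\mathrm{Rep}\,GL(-l)$, if $l\notin\ZZ$.
\end{itemize}
For $l\in\ZZ$ we also allow any superspace $N=\CC^{m|m+l}$.

Label the marked points of $C$ by dominant weights $\vec Y=(Y_1,\ldots,Y_n)$ of $GL(r)$. We write $\cV_{\vec Y,l}(C,r)$ for the coinvariants of the corresponding Weyl modules of $\widehat{\slfr(r)}$ at level $l$. These modules are irreducible when $l$ is irrational. We write $\cV^\dagger_{\vec Y,r}(C,N)$ for the space of conformal blocks of $\widehat{\glfr(l)}$ at level $r$ with the matching weights. The free field realization of the two algebras gives a linear map
$$SD_{\vec Y}:\cV_{\vec Y,l}(C,r)\lra\cV^\dagger_{\vec Y,r}(C,N),$$
defined in section \ref{wick}. For $N=\CC^{0|l}$ it factors through the integrable quotients, and there it is Pauly's map followed by the level one duality with abelian theta functions.

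\bigskip

{\bf Main Theorem.} {\em Let $C$ be a smooth projective complex curve of genus $g$ with $n\geq1$ marked points, labelled by dominant weights $\vec Y$ of $GL(r)$ with $\sum_s|Y_s|=0$.
\begin{enumerate}
\item The map $SD_{\vec Y}$ is injective if $l\notin\ZZ$, and also if $N=\CC^{m|m+l}$ with $m>r$. When $g\geq1$, it is enough that $m\geq r$.
\item If $N=\CC^m$ with $1\leq m<r$, then $SD_0$ is not injective on any one-pointed curve of genus $g\geq2$. If $N=\CC^r$, then injectivity fails for some labelled four-pointed projective line.
\end{enumerate}
In particular, for $l\in\CC\setminus\ZZ_{\geq0}$ and the standard choice of $N$, the map $SD_{\vec Y}$ is injective for all $C$ and $\vec Y$ if and only if $l\notin\{-1,\ldots,-r\}$.}

\bigskip

Part (1) gives a duality at every complex level, including level $0$ and the critical level $-r$. For $l\neq0$ it implies injectivity in the form \eqref{pauly} as well, see Remark \ref{threeterm}.

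\bigskip

At negative integer levels we also obtain an isomorphism with a space of functions. Let $\cB$ be the moduli stack of vector bundles of rank $m$ and degree $m(g-1)$ on $C$. Locally on $\cB$, the cohomology of the universal bundle is computed by a square matrix $B$, and $\det B$ defines the theta divisor $\Theta$. Let $\cP_r\subset\cO(*\Theta)$ be the $\cO$-submodule generated by the entries of the Schur powers $S_\mu(B^{-1})$, where $\mu$ runs over the Young diagrams with at most $r$ \emph{rows}. Diagrams with at most $r$ \emph{columns} would generate $\cO(r\Theta)$. The next result is therefore the counterpart of the theorem of Belkale and Marian--Oprea.

\begin{thm}\label{iso}
Let $C$ be a smooth one-pointed curve of genus $g\geq2$, and let $m\geq r+2$. Then strange duality at level $-m$ gives an isomorphism
$$\cV_{0,-m}(C,r)\stackrel{\sim}{\lra}H^0(\cB,\cP_r).$$
\end{thm}

Two questions remain open. We do not treat $m=r+1$ in Theorem \ref{iso}. For integers $2-r\leq l\leq-1$, we do not decide whether injectivity is restored when the Weyl modules are replaced by quotients. It is not restored for $l=1-r$, see Remark \ref{simple}.

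\bigskip

In positive genus our spaces are infinite-dimensional, so the constant rank argument of \cite{P} does not apply. We use instead the leading pole of a correlation function along the Brill--Noether loci of $\cB$. This pole is a function of a Higgs field, and the problem reduces to factoring Higgs fields through vector bundles. The link between free bosons and such factorizations appears in the work of Gaiotto \cite{G}.

\bigskip

Sections 2 and 3 introduce the conformal blocks and the Fock space. Section 4 defines the duality map and studies its poles and its differential equation. The Main Theorem is proved in section 5, and Theorem \ref{iso} in section 6.

\section{Conformal blocks at complex level}

\subsection{Young diagrams}

Put $V=\CC^r$. A dominant weight $Y=(y_1\geq\cdots\geq y_r)\in\ZZ^r$ has size $|Y|=\sum y_a$. Its positive entries and its negative entries form two Young diagrams $Y^+$ and $Y^-$. We call $Y$ \emph{pure} if one of them is empty. We realize Schur functors inside tensor powers by orthogonal projectors, and let
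$$V_Y\subset S_{Y^+}V\otimes S_{Y^-}V^*,\qquad W_Y\subset S_{Y^+}N\otimes S_{Y^-}N^*$$
be the \emph{traceless} tensors, that is, the common kernel of all contractions. Then $V_Y$ is irreducible of highest weight $Y$. When $N$ is odd, the sign rule transposes the diagrams of $W_Y$. We put $V_{\vec Y}=\bigotimes_sV_{Y_s}$ and $W_{\vec Y}=\bigotimes_sW_{Y_s}$.

We use two properties of $\mathrm{Rep}\,GL(t)$ for $t\notin\ZZ$, see \cite{D} section 10. It is semisimple. Moreover, for any rigid object $X$ of dimension $t$ in a $\CC$-linear Karoubian symmetric tensor category, there is a tensor functor sending the generator to $X$. Affine Lie algebras and their modules in this category are ind-objects, as in \cite{E}.

\subsection{Coinvariants of Weyl modules}

Let $p_1,\ldots,p_n$ be the marked points, with formal coordinates $\xi_s$. Let $K$ be the canonical bundle, and let $A$ be the ring of regular functions on $C\setminus\{p_1,\ldots,p_n\}$.

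The Weyl module $\cH_{Y,l}$ is the $\widehat{\slfr(r)}$-module of level $l$ induced from the $\slfr(r)[[\xi]]$-module $V_Y$. Likewise $\cH'_{Y,r}$ is the $\widehat{\glfr(l)}$-module of level $r$ induced from $W_Y$. We define
$$\cV_{\vec Y,l}(C,r)=\Big(\bigotimes_s\cH_{Y_s,l}\Big)_{\slfr(r)\otimes A},\qquad
\cV^\dagger_{\vec Y,r}(C,N)=\mathrm{Hom}_{\glfr(l)\otimes A}\Big(\bigotimes_s\cH'_{Y_s,r},\mathbf 1\Big).$$
Both are ordinary vector spaces. Choose a complement $H\subset\bigoplus_s\xi_s^{-1}\CC[\xi_s^{-1}]$ to the polar parts of the elements of $A$. Then $H\cong H^1(\cO_C)$, and the residue pairing makes $H$ dual to $H^0(K)$.

\begin{lem}\label{pbw}
Symmetrization induces an isomorphism
$$\big(\Sym(\slfr(r)\otimes H)\otimes V_{\vec Y}\big)^{\slfr(r)}\cong\cV_{\vec Y,l}(C,r).$$
\end{lem}

\begin{proof}
Let $A'\subset A$ be the ideal of an unmarked point. Then $\bigoplus\CC((\xi_s))=A'\oplus H\oplus\bigoplus\CC[[\xi_s]]$. By the Poincar\'e--Birkhoff--Witt theorem, the tensor product of the Weyl modules is $U(\slfr(r)\otimes A')\otimes\Sym(\slfr(r)\otimes H)\otimes V_{\vec Y}$, compatibly with the action of $\slfr(r)$. Take coinvariants under $\slfr(r)\otimes A'$ and then under $\slfr(r)$.
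\end{proof}

\section{The Fock space}

We write formulas for $N=\CC^m$, with indices $a,b\leq r$ and $i,j\leq m$. The constructions use only evaluation, coevaluation and the symmetry, so they make sense for every $N$.

\subsection{Finite-dimensional case}

Let $\beta_{ai}$ and $\gamma_{ai}$ be the standard bases of $V\otimes N$ and $V^*\otimes N^*$. We regard them as the entries of linear maps $\beta:V\to N^*$ and $\gamma:V^*\to N$. An element $v\otimes w\in V_Y\otimes W_Y$ gives the polynomial
\begin{equation}\label{coeff}
(v\otimes w)(\beta,\gamma)=\langle(S_{Y^+}\beta\otimes S_{Y^-}\gamma)v,w\rangle.
\end{equation}
It is \emph{harmonic}: it is killed by all the operators $\sum_i\partial_{\beta_{ai}}\partial_{\gamma_{bi}}$ and $\sum_a\partial_{\beta_{ai}}\partial_{\gamma_{aj}}$. Indeed, a polynomial is harmonic exactly when its symmetric tensor is traceless both in $V$ and in $N$. For $N=\CC^m$ the Cauchy formula thus identifies the space of harmonic polynomials with
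\begin{equation}\label{harm}
\bigoplus_YV_Y\otimes W_Y
\end{equation}
(compare \cite{KV}).

\subsection{Infinite-dimensional case}

The Fock space $\cF(N)$ is the symmetric algebra on generators $\beta_{ai,k},\gamma_{ai,k}$ with $k\geq0$. We identify $\beta_{ai},\gamma_{ai}$ with the generators for $k=0$. It carries the fields
\begin{align*}
\beta_{ai}(\xi)&=\sum_{k\geq0}\big(\beta_{ai,k}\xi^k-\xi^{-k-1}\partial_{\gamma_{ai,k}}\big),&
J_{ab}(\xi)&=\sum_i:\!\beta_{ai}(\xi)\gamma_{bi}(\xi)\!:,\\
\gamma_{ai}(\xi)&=\sum_{k\geq0}\big(\gamma_{ai,k}\xi^k+\xi^{-k-1}\partial_{\beta_{ai,k}}\big),&
J'_{ij}(\xi)&=\sum_a:\!\beta_{ai}(\xi)\gamma_{aj}(\xi)\!:.
\end{align*}
We write $J(\xi)=\sum J(k)\xi^{-k-1}$. The currents $J$ and $J'$ define actions of $\widehat{\glfr(r)}$ at level $l$ and of $\widehat{\glfr(l)}$ at level $r$, see \cite{FF}. They have the same trace $I=\sum J_{aa}$, and $\widehat{\slfr(r)}$ commutes with $\widehat{\glfr(l)}$. Harmonic polynomials are killed by the positive modes of $J$ and $J'$. Hence \eqref{coeff} extends to a homomorphism
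\begin{equation}\label{branch}
\cH_{Y,l}\otimes\cH'_{Y,r}\lra\cF(N).
\end{equation}

Write $\dot\beta,\dot\gamma$ for the generators with $k=1$. On polynomials in $\beta,\gamma$, the translation operator is $L_{-1}=\sum(\dot\beta_{ai}\partial_{\beta_{ai}}+\dot\gamma_{ai}\partial_{\gamma_{ai}})$. We need the following instance of the conformal embedding identity.

\begin{lem}\label{sugawara}
If $N=\CC^m$ and $h$ is harmonic, then
$$\sum_{a,b}J_{ab}(-1)J_{ba}(0)h-\sum_{i,j}J'_{ij}(-1)J'_{ji}(0)h=(r-m)L_{-1}h.$$
\end{lem}

\begin{proof}
We sum over repeated indices. On polynomials in $\beta,\gamma$ we have
$$J_{ba}(0)=\beta_{bj}\partial_{\beta_{aj}}-\gamma_{aj}\partial_{\gamma_{bj}},\qquad
J_{ab}(-1)=\beta_{ai}\gamma_{bi}+\dot\beta_{ai}\partial_{\beta_{bi}}-\dot\gamma_{bi}\partial_{\gamma_{ai}}.$$
In the product, the terms containing $\partial_\beta\partial_\gamma$ kill $h$. The first sum is therefore $rL_{-1}h+Dh$, where
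$$D=\beta_{ai}\gamma_{bi}(\beta_{bj}\partial_{\beta_{aj}}-\gamma_{aj}\partial_{\gamma_{bj}})
+\dot\beta_{ai}\beta_{bj}\partial_{\beta_{bi}}\partial_{\beta_{aj}}
+\dot\gamma_{ai}\gamma_{bj}\partial_{\gamma_{bi}}\partial_{\gamma_{aj}}.$$
The operator $D$ is unchanged when the two kinds of indices are exchanged. So the second sum is $mL_{-1}h+Dh$.
\end{proof}

\section{Correlation functions}

\subsection{Definition of the duality map}\label{wick}

Let $\gamma$ and $\beta$ be matrices of variables of sizes $k\times r$ and $r\times k$, and let $G$ be a $k\times k$ matrix. We denote by $\EE_G$ the functional on polynomials given by Wick's rule: a monomial is sent to the sum over all matchings of its factors $\gamma$ with its factors $\beta$, where a pair $\gamma_{xa},\beta_{by}$ contributes $\delta_{ab}G_{xy}$. Equivalently, $\EE_G(1)=1$, monomials with unequal degrees in $\beta$ and $\gamma$ are sent to $0$, and
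\begin{equation}\label{parts}
\EE_G(\gamma_{xa}u)=\sum_yG_{xy}\,\EE_G(\partial_{\beta_{ay}}u).
\end{equation}

A \emph{frame} of $F\in\cB$ is a trivialization on the formal discs at the marked points. For a large multiple $D$ of $\sum p_s$, consider the polar part map
$$B:H^0(F(D))\lra F(D)|_D .$$
Its kernel is $H^0(F)$. The annihilator of its image is $H^0(F^*\otimes K)\subset(F^*\otimes K)|_D$.

Let $u\in\cF(\CC^m)^{\otimes n}$, and let $F$ be framed. Given $\gamma_1,\ldots,\gamma_r\in H^0(F(D))$ and $\beta_1,\ldots,\beta_r\in(F^*\otimes K)|_D$, substitute their coefficients of $\xi_s^k$, for $k\geq0$, for the generators of the $s$-th Fock space. This turns $u$ into a polynomial $u_F$. For $F\notin\Theta$ we put
$$\psi_F(u)=\EE_{B^{-1}}(u_F).$$
This does not depend on the large divisor $D$. It is the usual Wick functional, whose covariance is the Szeg\H{o} kernel of $F$ with its polar term removed in each disc.

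By \eqref{parts} and the residue theorem, $\psi_F$ is annihilated by the operators
\begin{equation}\label{linear}
\sum_s\Res_{p_s}\langle\beta_a(\xi_s),f\rangle,\qquad\sum_s\Res_{p_s}\langle f',\gamma_a(\xi_s)\rangle,
\end{equation}
where $f$ and $f'$ are sections of $F$ and $F^*\otimes K$ away from the marked points. By induction on the degree, these relations determine $\psi_F$ up to a scalar.

An element $X\in\slfr(r)\otimes A$ normalizes the span of the operators \eqref{linear}. Hence $\psi_F\circ X=\psi_F(X1)\psi_F$. The scalar $\psi_F(X1)$ is a multiple of a trace, so it vanishes. Thus $\psi_F$ is invariant under $\slfr(r)\otimes A$.

\bigskip

Choose a theta characteristic $\vartheta$ with $H^0(\vartheta)=0$; one exists on every smooth curve. Frame it by square roots of the $d\xi_s$. For every $N$, Wick's rule with the Szeg\H{o} kernel of $\vartheta$ defines
$$\psi^N=\psi_{\vartheta\otimes N}:\cF(N)^{\otimes n}\lra\mathbf 1.$$
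The regular part of this kernel is antisymmetric, so it vanishes on the diagonal. The argument above then shows that $\psi^N$ is invariant under all of $\glfr(V\otimes N)\otimes A$. Using \eqref{branch} at each marked point, we define
$$SD_{\vec Y}(u)(w)=\psi^N(u\otimes w).$$

\begin{rem}\label{threeterm}
Let $l\neq0$, so that $\glfr(l)=\slfr(l)\oplus\CC$. The vectors of $\cF(N)$ of charge $I(0)=\lambda$ killed by all $I(k)$, $k>0$, form a level one module for $\widehat{\slfr(rl)}$. Its coinvariants, with $\lambda_s=|Y_s|$, give the map \eqref{pauly} in the form
$$\cV_{\vec Y,l}(C,r)\lra\mathrm{Hom}\big(\cV_{\vec Y,r}(C,\slfr(l)),\cV_{\vec\lambda,1}(C,rl)\big).$$
The map $SD_{\vec Y}$ is obtained from this one by applying negative modes of $I$ and then $\psi^N$. So this map is injective whenever $SD_{\vec Y}$ is.
\end{rem}

\begin{lem}\label{move}
Let $N=\CC^m$ and $u\in\cF(N)^{\otimes n}$. Then $\psi^N$ vanishes on the submodule generated by $u$ under the $n$ copies of $\widehat{\glfr(l)}$ if and only if $\psi_F(u)=0$ for all framed $F\notin\Theta$.
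\end{lem}

\begin{proof}
An element $X\in\bigoplus_s\mathrm{End}(N)((\xi_s))$ acts on framed bundles by regluing, and the resulting vector fields $\partial_X$ span the tangent spaces \cite{BL}. Differentiating the relations \eqref{linear} gives, with the appropriate sign for $\partial_X$,
\begin{equation}\label{flow}
\partial_X\psi_F(u)=\psi_F(Xu)-\psi_F(X1)\psi_F(u).
\end{equation}
This proves the ``if'' part. Conversely, by \eqref{flow} the hypothesis makes the function $\psi_F(u)$ vanish to infinite order at $\vartheta\otimes N$. This function depends only on a finite jet of the frame. The stack of bundles with such a jet is smooth and irreducible, so the function is zero.
\end{proof}

\subsection{The leading pole}

Let $\cP_{r,d}\subset\cP_r$ be generated by the entries of the $S_\mu(B^{-1})$ with at most $r$ rows and $|\mu|\leq d$. Put $\cP_{r,-1}=0$. These sheaves do not change when an identity block is added to $B$, so they do not depend on the choice of $B$.

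Let $\cB^\circ\subset\cB$ be the open substack of bundles $F$ such that
$$H^0(F(-x))=H^1(F(x))=0\quad\text{for some }x\in C.$$
It is of finite type, because subsheaves of such bundles have $\chi\leq m$. For $F\in\cB^\circ$, evaluation at $x$ shows that the Petri map
$$H^0(F)\otimes H^0(F^*\otimes K)\lra H^0(\mathrm{End}(F)\otimes K)$$
is injective. Let $\Lambda$ be the reduced stack of pairs $(F,Q)$, where $F\in\cB^\circ$ and $Q\in H^0(F)\otimes H^0(F^*\otimes K)$ has rank at most $r$.

\begin{prop}\label{symbol}
Over $\cB^\circ$ there is an $\cO$-linear map $\sigma_d$ from $\cP_{r,d}$ to the regular functions on $\Lambda$ homogeneous of degree $d$ in $Q$, with kernel $\cP_{r,d-1}$ and with the following property. If $u\in\cF(\CC^m)^{\otimes n}$ is $GL(r)$-invariant of degree at most $2d$, then $F\mapsto\psi_F(u)$ is a section of the pull-back of $\cP_{r,d}$ to framed bundles. Its symbol at $(F,\sum_a\gamma_a\otimes\beta_a)$ is the part of degree $2d$ of $u_F$, evaluated on the sections $\gamma_a,\beta_a$.
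\end{prop}

\begin{proof}
Choose bases of the source and target of $B$. Injectivity of the Petri map says that $B$ is then a smooth morphism to a space of $k\times k$ matrices. It therefore suffices to construct $\sigma_d$ on this space, equivariantly for $GL(k)\times GL(k)$.

Put $Q=\gamma\beta$ and $R=\CC[\beta,\gamma]^{GL(r)}$. This is the ring of functions on matrices $Q$ of rank at most $r$. By the Cauchy formula it is spanned by the entries of the $S_\mu(Q)$, where $\mu$ has at most $r$ rows. On the corresponding summand, $\EE_G$ contracts $S_\mu V$ with $S_\mu V^*$. So it sends $S_\mu(Q)$ to a nonzero multiple of $S_\mu(G)$. Consequently
$$\EE_{B^{-1}}\big(\CC[B]\otimes R_{\leq d}\big)=\cP_{r,d}.$$
By \eqref{parts} and its analogue for $\beta$, the elements of degree $d$ in the ideal generated by the entries of $BQ$ and $QB$ are sent into $\cP_{r,d-1}$. We obtain a surjection
\begin{equation}\label{gr}
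\overline R=(\CC[B]\otimes R)/(BQ,QB)\lra\bigoplus_d\cP_{r,d}/\cP_{r,d-1}.
\end{equation}

As a representation, $\CC[B,Q]/(BQ,QB)$ is the space of harmonic polynomials. By \eqref{harm} it contains exactly one irreducible summand $E_Y$ for each dominant $Y\in\ZZ^k$. A highest weight vector of $E_Y$ is a product of upper left minors of $Q$ and lower right minors of $B$, whose sizes are the column lengths of $Y^+$ and $Y^-$. Only the $E_Y$ for which $Y^+$ has at most $r$ rows survive in $\overline R$.

Each of these occurs in $\cP_r$, among the products of entries of $S_{Y^+}(B^{-1})$ and $S_{Y^-}(B)$. So \eqref{gr} is an isomorphism. Each of their highest weight vectors is nonzero at a pair $(B,Q)$ of complementary diagonal idempotents with $\mathrm{rk}\,Q\leq r$. So $\overline R$ embeds in the functions on $\{BQ=QB=0,\ \mathrm{rk}\,Q\leq r\}$. We define $\sigma_d$ by the inverse of \eqref{gr}. The assertion about $u$ then follows from $\psi_F(u)=\EE_{B^{-1}}(u_F)$.
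\end{proof}

The local algebra used here is closely related to known results. Rings such as $\overline R$ were studied by Strickland \cite{S}, and the decomposition of the $\mathcal D$-module generated by $\det^{-r}$ is given by Raicu \cite{R}.

\subsection{The Knizhnik--Zamolodchikov equation}

Let $C=\PP^1$ and $N=\CC^m$, with marked points $z_s\in\CC$. Let $\Psi_z$ be the restriction of $\psi^N$ to $V_{\vec Y}^{GL(r)}\otimes W_{\vec Y}$. A change of formal coordinates only rescales $\Psi_z$, so we use the coordinates $z-z_s$. Then a factor $\gamma$ at $z_s$ and a factor $\beta$ at $z_t$ have covariance $1/(z_s-z_t)$ if $s\neq t$, and $0$ if $s=t$. Write $\Omega_{st}$ for the operator $\sum E_{ab}\otimes E_{ba}$ on the factors $s,t$ of $V_{\vec Y}$, and also for its analogue on $W_{\vec Y}$.

\begin{lem}\label{kz}
Let $\kappa=m-r\neq0$. If $v(z)$ solves the first equation below along a path, then $\phi=\Psi_z(v(z)\otimes\,\cdot\,)$ solves the second:
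$$\kappa\,dv=\sum_{s<t}\Omega_{st}v\;d\log(z_s-z_t),\qquad
\kappa\,d\phi=\sum_{s<t}\phi\circ\Omega_{st}\;d\log(z_s-z_t).$$
In particular, the rank of $\Psi_z:V_{\vec Y}^{GL(r)}\to W_{\vec Y}^*$ does not depend on $z$.
\end{lem}

\begin{proof}
By Wick's rule, differentiation in $z_s$ inserts $L_{-1}$ at $z_s$. Apply Lemma \ref{sugawara}, and then the invariance of $\psi^N$ for the function $1/(z-z_s)$. This gives
$$(r-m)\,\partial_s\Psi_z(v\otimes w)=\sum_{t\neq s}\frac{\Psi_z(\Omega_{st}v\otimes w)-\Psi_z(v\otimes\Omega_{st}w)}{z_s-z_t},$$
which is the assertion.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Reduction to a bosonic summand}

We begin with part (1). Put $m_0=r$ if $g\geq1$, and $m_0=r+1$ if $g=0$. We may assume that $N=N'\oplus\CC^{m_0}$. For superspaces this is the hypothesis. For $l\notin\ZZ$, let $N'$ be the generator of $\mathrm{Rep}\,GL(-l-m_0)$, and apply the tensor functor $N\mapsto N'\oplus\mathbf 1^{m_0}$. This functor is exact by semisimplicity. So it preserves the objects $W_Y$ and any identity $SD_{\vec Y}(u)=0$.

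Suppose that $SD_{\vec Y}$ has a nonzero kernel. By Lemma \ref{pbw}, the kernel contains the class of the symmetrization $u$ of an invariant element
$$P_0+\cdots+P_e,\qquad P_k\in\Sym^k(\slfr(r)\otimes H)\otimes V_{\vec Y},\quad P_e\neq0.$$
We regard $P_e$ as a polynomial map from $\glfr(r)\otimes H^0(K)$ to $V_{\vec Y}$.

Let $w$ belong to $W_{\vec Y}(\CC^{m_0})\subset W_{\vec Y}(N)$. We have $\cF(N)=\cF(N')\otimes\cF(\CC^{m_0})$ and $\psi^N=\psi^{N'}\otimes\psi^{\CC^{m_0}}$. Put
$$\tilde u=(\psi^{N'}\otimes1)(u\otimes w)\in\cF(\CC^{m_0})^{\otimes n}.$$
This polynomial is $GL(r)$-invariant, since $\sum|Y_s|=0$. The currents of $\mathrm{End}(\CC^{m_0})$ belong to $\widehat{\glfr(l)}$, so Lemma \ref{move} gives
\begin{equation}\label{vanish}
\psi_F(\tilde u)=0\quad\text{for all framed }F\notin\Theta\text{ of rank }m_0.
\end{equation}

\subsection{Positive genus}

Let $g\geq1$. Here $\cB$ is the stack of bundles of rank $m_0=r$.

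\begin{lem}\label{factor}
A general $\Phi\in\glfr(r)\otimes H^0(K)$ factors as
$$\cO^r\stackrel{\gamma}{\lra}F\stackrel{\beta}{\lra}K^{\oplus r}\qquad\text{with }F\in\cB^\circ.$$
\end{lem}

\begin{proof}
For general $\Phi$ the determinant has $2r(g-1)$ simple zeros, as diagonal matrices show. Let $T$ be the cokernel of $\Phi$. In the exact sequence
$$H^0(T)\stackrel{\delta}{\lra}H^1(\cO^r)\lra H^1(K^{\oplus r})\lra0$$
the map $\delta$ has rank $r(g-1)$. The space $H^0(T)$ is a sum of lines, one for each zero. Choose $r(g-1)$ of these lines whose images under $\delta$ are independent. Let $F\subset K^{\oplus r}$ be the preimage of the corresponding subsheaf of $T$.

Then $\deg F=r(g-1)$ and $H^0(F)=H^0(\cO^r)$. By Riemann--Roch $h^0(F^*\otimes K)=r$, so the components of $\beta$ form a basis of this space. Since $\beta$ and $\gamma$ are generically invertible, $F$ lies in $\cB^\circ$.
\end{proof}

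A negative mode of $J_{ab}$ is multiplication by a Taylor coefficient of $\Phi_{ab}=\langle\beta_a,\gamma_b\rangle$, plus an operator which does not raise the degree in $\cF(\CC^r)$. The top degree part of $\tilde u_F$, evaluated on global sections, is therefore
$$\big(P_e(\Phi)\otimes w\big)\big(\beta(p_1),\gamma(p_1);\ldots;\beta(p_n),\gamma(p_n)\big).$$
By \eqref{vanish} and Proposition \ref{symbol}, it vanishes for every $w$ and every factorization as in Lemma \ref{factor}.

Take $\Phi$ general. Since $K$ has no base points, each $\Phi(p_s)$ is a general matrix. Choose the frame so that $\gamma(p_s)=1$ and $\beta(p_s)=\Phi(p_s)$. At $\beta=\gamma=1$, formula \eqref{coeff} is the natural perfect pairing between $V_Y$ and $W_Y(\CC^r)$. It is therefore perfect also for $\gamma=1$ and general $\beta$. Hence $P_e(\Phi)=0$ for general $\Phi$, a contradiction.

\subsection{Genus zero}

Now $H=0$, so $u\in V_{\vec Y}^{GL(r)}$ and $\tilde u=u\otimes w$. It suffices to prove that $\Psi_z:V_{\vec Y}^{GL(r)}\to W_{\vec Y}^*$ is injective for $N=\CC^m$ with $m>r$. We use induction on the number of weights that are not pure.

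\bigskip

\noindent{\bf Case 1:} all weights are pure. Then $\Psi_z$ remains regular when the points with $Y_s^-=\emptyset$ collide at $0$ and the other points collide at $1$. By Lemma \ref{kz} it suffices to prove that this limit is injective.

Write $V_{\vec Y}=U_1\otimes U_2^*$, where $U_1$ and $U_2$ are the polynomial representations given by the two groups of points. An invariant $v$ is an intertwiner $U_2\to U_1$. Restrict $w$ to $W_{\vec Y}(\CC^r)$. In the limit, Wick's rule is the expectation for $\beta=h$ and $\gamma=\bar h$, where $h$ is a standard complex Gaussian $r\times r$ matrix. By \eqref{coeff}, the image of $v$ is
$$\EE\big(U_1(h)\,v\,U_2(h)^*\big)=v\circ\EE\big(U_2(h)U_2(h)^*\big).$$
The last expectation is positive definite. So the image is nonzero when $v\neq0$.

\bigskip

\noindent{\bf Case 2:} $Y=Y_1$ is not pure. Replace $z_1$ by two points $z_0=z_1+\epsilon$ and $z_1$, carrying $S_{Y^+}V$ and $S_{Y^-}V^*$ respectively. By induction, the resulting map $\Psi_\epsilon$ is injective for small $\epsilon\neq0$.

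On $V\otimes V^*$, the operator $-\Omega$ is the contraction followed by its adjoint. Hence $\Omega_{01}$ is negative semidefinite, and its kernel consists of the tensors that are traceless between the factors $0$ and $1$. The same holds for $N$.

Let $v_0\neq0$ be an element of $V_{\vec Y}^{GL(r)}$. We solve the first equation of Lemma \ref{kz} in the variable $z_0$ by a series $v(\epsilon)=\sum_{k\geq0}v_k\epsilon^k$. The equation expresses $(\kappa k-\Omega_{01})v_k$ as a combination of the $\Omega_{0s}v_{k'}$ with $s\geq2$ and $k'<k$. Since $\kappa>0$, there is a unique solution. It converges because the singularity is regular.

Let $T_k$ be the space of tensors killed by any $k+1$ contractions between the factors $0$ and $1$. It is stable under the diagonal action of $GL(r)$ on these two factors. It is therefore stable under $\Omega_{01}$, which is half the Casimir operator of that action plus a scalar. For $s\geq2$ we have $\Omega_{0s}T_k\subset T_{k+1}$, because each term of $\Omega_{0s}$ changes only one tensor slot of the factor $0$. It follows that $v_k\in T_k$.

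In Wick's rule, a factor $\epsilon^{-c}$ comes with $c$ contractions between the factors $0$ and $1$, in both $v$ and $w$. So $\Psi_\epsilon(v_k\otimes w)$ has a pole of order at most $k$, and it has no pole if $w$ is traceless. Therefore $\phi(\epsilon)=\Psi_\epsilon(v(\epsilon)\otimes\,\cdot\,)$ is holomorphic at $\epsilon=0$. It is nonzero by the induction hypothesis.

Let $\phi_k\epsilon^k$ be its leading term. By Lemma \ref{kz} we have $\phi_k\circ\Omega_{01}=\kappa k\,\phi_k$. As $\Omega_{01}$ is negative semidefinite, $k=0$ and $\phi_0(w)\neq0$ for some traceless $w$. For this $w$ we have $\phi_0(w)=\Psi_z(v_0\otimes w)$. This proves part (1).

\subsection{The excluded levels}

Let $N=\CC^m$ with $1\leq m<r$, let $g\geq2$, and take one marked point with trivial weight. The image of $u\in\cH_{0,-m}$ in the Fock space is killed by $\mathrm{End}(N)[[\xi]]$. By \eqref{flow}, $\psi_F(u)$ does not depend on the frame. We obtain a map
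\begin{equation}\label{geom}
\cV_{0,-m}(C,r)\lra H^0(\cB,\cP_r),\qquad u\mapsto\big(F\mapsto\psi_F(u)\big).
\end{equation}
By Lemma \ref{move} it has the same kernel as $SD_0$.

By Lemma \ref{pbw}, the elements of degree at most $d$ in the source span a space whose dimension grows like $d^{(r^2-1)(g-1)}$. They are sent into $H^0(\cB,\cO(d\Theta))$. This space embeds in the sections of $d\Theta$ on the projective moduli space of semistable bundles, so it has dimension $O(d^{m^2(g-1)+1})$. Since $(r^2-1-m^2)(g-1)\geq2$, the map is not injective.

\bigskip

Let now $N=\CC^r$ and $C=\PP^1$. Put the weight $(1,\ldots,1)$ at $z_1,z_2$ and its negative at $z_3,z_4$. The source of $SD_{\vec Y}$ is a line. A conformal block on $\PP^1$ is determined by its restriction to $W_{\vec Y}$, which is a line as well. So $SD_{\vec Y}$ vanishes exactly when the following correlation function does:
$$\Psi_z(\det\beta\otimes\det\beta\otimes\det\gamma\otimes\det\gamma)=\sum_{k=0}^rc_kx^ky^{r-k}.$$
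Here $x^{-1}=(z_3-z_1)(z_4-z_2)$ and $y^{-1}=(z_3-z_2)(z_4-z_1)$. With $h$ as in Case 1,
$$c_0=c_r=\big(\EE|\det h|^2\big)^2>0,\qquad\sum_kc_k=\EE|\det h|^4>0.$$
Thus the sum vanishes for some value of the cross-ratio $x/y$ other than $0,1,\infty$. This proves part (2). \qed

\begin{rem}\label{simple}
By \cite{GK}, the vacuum module $\cH_{0,l}$ is reducible if and only if $l+r$ is a nonnegative rational number that is not the inverse of an integer. In particular $\cH_{0,1-r}$ is irreducible. So for the standard choice of $N$, strange duality at level $1-r$ fails for irreducible modules too.
\end{rem}

\section{Proof of Theorem \ref{iso}}

Assume $g\geq2$ and $m\geq r+2$. The map of the theorem is \eqref{geom}, and it is injective by the Main Theorem. To prove that it is surjective, we first determine the functions on $\Lambda$.

\subsection{Factorizations of a Higgs field}

For $0\leq j\leq r$, let $U_j$ be the open set of maps $\Phi:\cO^j\to K^{\oplus j}$ that are generically invertible and have corank at most one at each point. Its complement has codimension at least two. Indeed, corank two at a given point is a condition of codimension four, and the values of $\det\Phi$ at two general points are independent.

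For $\Phi\in U_j$, let $X_\Phi$ be the stack of factorizations
$$\cO^j\stackrel{\gamma}{\lra}F\stackrel{\beta}{\lra}K^{\oplus j}$$
of $\Phi$ with $F\in\cB$ and $\beta$ surjective. Let $X_\Phi^\circ$ be the open substack where $\gamma$ is a subbundle and $h^0(F)\leq j+1$.

\begin{lem}\label{fibre}
The stacks $X_\Phi$ are irreducible and form a smooth family over $U_j$. Moreover:
\begin{enumerate}
\item the complement of $X_\Phi^\circ$ has codimension at least two, and $F\in\cB^\circ$ at every point of $X_\Phi^\circ$;
\item every regular function on $X_\Phi^\circ$ is constant;
\item both values $h^0(F)=j$ and $h^0(F)=j+1$ occur on $X_\Phi^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $T=\mathrm{coker}\,\Phi$, $G=\ker\beta$ and $G'=\mathrm{coker}\,\gamma$. A factorization is the same as an extension $0\to G\to G'\to T\to0$, from which $F$ is recovered as $G'\times_TK^{\oplus j}$. So $X_\Phi$ is the total space of the vector bundle $\Ext^1(T,G)$ over the stack of bundles $G$ of rank $m-j$ and fixed degree. This proves the first sentence.

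The sheaf $G'$ has torsion at a point $x$ of the support of $T$ exactly when the extension splits over the one-dimensional socle of $T_x$. This is a linear condition of codimension $m-j\geq2$.

Suppose that $G'$ is locally free and that $h^0(F)=j+k$. The extra sections of $F$ and of $F^*\otimes K$ give subspaces of dimension $k$ in $H^0(G')$ and in $H^0(G^*\otimes K)$. Their products span a subspace of dimension at least $k$ in $H^0(G'\otimes G^*\otimes K)$, which is the cotangent space of $X_\Phi$. These products annihilate the tangent space of the stratum $h^0=j+k$. So this stratum has codimension at least $k$. If $k\leq1$, the sections of $F$ are independent at a general point, and so are those of $F^*\otimes K$. This proves (1).

By (1), a regular function on $X_\Phi^\circ$ extends to $X_\Phi$. The homotheties of $G$ contract $X_\Phi$ to the zero section, and a stack of bundles of fixed rank and degree has only constant functions. This proves (2).

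Generically $h^0(F)=j$, by the codimension estimate. The locus $h^0(F)>j$ is defined by one determinant, obtained from $B$ by removing the $j$ given vectors in its kernel and the $j$ given covectors on its cokernel. This locus is nonempty, since $h^0(F)\geq h^0(G)$ and $h^0(G)$ is unbounded in rank at least two. So it is a divisor, and by (1) it meets $X_\Phi^\circ$. This proves (3).
\end{proof}

\begin{prop}\label{functions}
Let $\sigma$ be a regular function on $\Lambda$, homogeneous of degree $d$ in $Q$. There is $P\in\Sym^d(\glfr(r)\otimes H)^{GL(r)}$ such that
$$\sigma\Big(F,\sum_a\gamma_a\otimes\beta_a\Big)=P(\Phi),\qquad\Phi_{ab}=\langle\beta_a,\gamma_b\rangle.$$
\end{prop}

\begin{proof}
For $j\leq r$, let $Z_j\subset\cB^\circ$ be the stratum $h^0=j$. It is irreducible. Indeed, for a large divisor $D$ every $F\in Z_j$ contains $\cO^j\oplus\cO(-D)^{m-j}$. So $Z_j$ is the image of an open subset of a Quot scheme of torsion quotients of the dual bundle, and this Quot scheme is irreducible.

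Let $\Lambda_j$ be the part of $\Lambda$ over $Z_j$. It is a vector bundle over $Z_j$. The union of the $\Lambda_j$ is dense in $\Lambda$: in the local model of Proposition \ref{symbol}, one can keep $Q$ fixed and deform $B:\mathrm{coker}\,Q\to\ker Q$ to an isomorphism. By Lemma \ref{fibre}(3), the points of the stacks $X_\Phi^\circ$, for $\Phi\in U_j$, cover a nonempty open subset of $\Lambda_j$.

By Lemma \ref{fibre}(2), $\sigma$ is constant on each $X_\Phi^\circ$. For $j=r$ these constants define a regular function on $U_r$, which extends to a polynomial $P$. It is homogeneous of degree $d$ and invariant under conjugation. So $P(\Phi)$ is a regular function on $\Lambda$, and $\sigma-P(\Phi)$ vanishes on $\Lambda_r$.

A regular function that vanishes on $\Lambda_{j+1}$ vanishes on every $X^\circ_\Phi$ with $\Phi\in U_j$, by Lemma \ref{fibre}(2) and (3). It therefore vanishes on $\Lambda_j$. Descending induction gives $\sigma=P(\Phi)$.
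\end{proof}

\subsection{Surjectivity}

Let $f\in H^0(\cB,\cP_r)$. Over $\cB^\circ$ it is a section of some $\cP_{r,d}$, and we argue by induction on $d$. Proposition \ref{functions} gives $\sigma_d(f)=P(\Phi)$. Let $u\in\cF(\CC^m)$ be obtained by applying the symmetrization of $P$, formed with the currents $J$, to the vacuum. By Proposition \ref{symbol}, the function $f-\psi_F(u)$ on framed bundles lies in $\cP_{r,d-1}$ over $\cB^\circ$.

We claim that $P\in\Sym^d(\slfr(r)\otimes H)$. Granting this, $u$ comes from $\cH_{0,-m}$, and the induction hypothesis applies to $f-\psi_F(u)$.

\bigskip

To prove the claim we may assume $d\geq1$. Write $\glfr(r)=\slfr(r)\oplus\CC$, and choose a basis $(q_\alpha)$ of $H$. Fix $\Phi\in U_r$ and put
$$q=\sum_\alpha\frac{\partial P}{\partial(1\otimes q_\alpha)}(\Phi)\,q_\alpha\in H.$$
We must show that $q=0$.

The symbol $\tau=\sigma_{d-1}(f-\psi_F(u))$ is a regular function on framed points of $X_\Phi^\circ$. By Lemma \ref{fibre}(1) it extends to all framed points of $X_\Phi$. An element $X\in\mathrm{End}(\CC^m)[[\xi]]$ kills the vacuum and commutes with $\widehat{\slfr(r)}$. Its bracket with $1\otimes q_\alpha$ is the scalar $-r\Res(q_\alpha\,d\tr X)$. By \eqref{flow}, a change of frame by $h\in GL(m,\CC[[\xi]])$ therefore changes $\tau$ by
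$$\pm\,r\Res(q\,d\log\det h),$$
with a fixed sign.

Evaluate $\tau$ on the family $F_x=K^{\oplus r}\oplus G_0\oplus\cO(x)$ in $X_\Phi$, where $x\in C$ and $G_0$ is a fixed bundle of rank $m-r-1$ and suitable degree. For $x\neq p_1$, frame $\cO(x)$ by its canonical section. We get a regular function on $C\setminus\{p_1\}$. For $x$ near $p_1$, a frame that is regular in $x$ is given by $(\xi-\xi(x))^{-1}$, and
$$\Res_{\xi=0}\frac{q(\xi)\,d\xi}{\xi-\xi(x)}=-q(\xi(x)).$$
So our function has polar part $\pm rq$ at $p_1$. Since $H$ is a complement to the polar parts of such functions, $q=0$. This proves the claim and the theorem. \qed

\end{document}
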